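\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde O}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}

\begin{document}

\noindent{\Large\bfseries Universal shortest path metrics on surfaces: the exponent is one third}

\medskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract.}
A Riemannian metric on a surface is \emph{$k$-universal} if every simple graph that embeds in the surface has an embedding in which each edge is a concatenation of at most $k$ shortest paths. Let $k(g)$ be the smallest $k$ for which the closed orientable surface of genus $g$ has such a metric. It was known that $k(g)$ tends to infinity and that $k(g)=O(g)$. We prove that $k(g)=g^{1/3+o(1)}$. The lower bound also holds for the average number of shortest paths per edge. The upper bound is attained by an explicit hyperbolic surface, on which every type of pants decomposition is therefore realized by curves of length at most $g^{1/3+o(1)}$.

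\section{Introduction}

Every simple planar graph can be drawn with straight edges. On a closed surface, the natural substitute for a segment is a shortest path, and one would like a single metric that serves all graphs at once. Following Hubard, Kalu\v{z}a, de Mesmay and Tancer~\cite{HKMT}, a Riemannian metric is \emph{$k$-universal} if every simple graph embeddable in the surface can be embedded so that each edge consists of at most $k$ shortest paths.

Our surfaces are closed and orientable, of genus $g\geq2$, and $k(g)$ denotes the smallest $k$ for which a $k$-universal metric exists. It is shown in~\cite{HKMT} that $k(g)=O(g)$. Very recently, Bin, Fuladi, de Mesmay and Tinarrage~\cite{BFMT} proved that $k(g)$ tends to infinity, without an explicit rate. Our main result determines the growth of $k(g)$ up to a subpolynomial factor.

\begin{theorem}\label{main}
For any $\eps>0$,
\[k(g)=O(g^{1/3+\eps})\quad\textrm{and}\quad k(g)=\Omega(g^{1/3}/\log g).\]
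\end{theorem}

Both bounds hold in a stronger form. The upper bound uses a hyperbolic surface $X_g$, described in Section~\ref{S:metric}, whose handles sit at the leaves of a balanced binary tree.

\begin{theorem}\label{precise}
\begin{itemize}
\item Let $\eps>0$. For any graph embedded in a surface of genus $g$, there is a homeomorphism to $X_g$ sending each edge to a concatenation of $O(g^{1/3+\eps})$ shortest paths of bounded length.
\item For any Riemannian surface of genus $g$, there is an embeddable simple graph with $O(g)$ edges, any embedding of which requires $\Omega(g^{4/3}/\log g)$ shortest paths in total.
\end{itemize}
\end{theorem}

The first item applies in particular to a disjoint union of loops.

\begin{corollary}\label{pants}
For any $\eps>0$, every type of pants decomposition is realized on $X_g$ by curves of length $O(g^{1/3+\eps})$.
\end{corollary}

{\bf Motivations.} Fuladi, de Mesmay and Parlier~\cite{FMP} introduced universal families of curves, that is, families realizing all types of pants decompositions, with two applications in mind. The first was to find obstructions to universal metrics. This program led to the result of~\cite{BFMT}, and Theorem~\ref{main} settles the quantitative problem behind it. The second was to look for a center of moduli space, in the form of a hyperbolic surface on which all types of pants decompositions are short. Corollary~\ref{pants} provides a candidate, although we do not claim that its exponent is optimal for pants decompositions.

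The exponent $1/3$ already appears in~\cite{HKMT}, where a random hyperbolic metric is shown not to be $O(g^{1/3-\eps})$-universal with high probability. That result, like the lower bounds of~\cite{GPY,CHM} on lengths of pants decompositions and cut graphs, rests on counting, and it does not exclude a specially designed metric. To handle all metrics, we reveal a small random sample of the shortest paths in an embedding. This is closest to the conditioning argument of~\cite{BFMT}, and we analyze the sample in the spirit of Clarkson and Shor~\cite{CS}.

For the upper bound, we decompose the surface into handles that cross every edge few times. Related results on the total length of decompositions can be found in~\cite{BPS,Par}. Here we must control each edge and lose almost nothing compared with the counting bound. There are about $K^{6g}$ multicurves with normal coordinates of order $K$, and we show that nearly all of this freedom can be spent on splitting the surface into smaller parts. Iterating gives all but $g^{1-c}$ handles. The last ones are found with the help of a small reserve of short handles.

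{\bf Structure.} Section~\ref{S:prelim} sets up the notation. The upper bound is proved in Sections~\ref{S:most} and~\ref{S:last}. The lower bound is proved in Section~\ref{S:lower}, which can be read independently.

\section{Preliminaries and notations}\label{S:prelim}

A ribbon graph $H$ thickens to an oriented surface $S(H)$, whose boundary components are the \emph{faces} of $H$. The \emph{genus} of $H$ is the total genus of the components of $S(H)$. A \emph{corner} is the part of a face between two consecutive half-edges at a vertex. Across each edge we draw a proper arc, its \emph{gate}. The gates cut $S(H)$ into discs, one per vertex, which we call \emph{cells}.

A graph drawn in $S(H)$ is always embedded, and it inherits a ribbon structure. Its \emph{length} is its number of crossings with the gates, and its \emph{congestion} is the largest number of crossings with one gate. Congestion is submultiplicative: if $H'$ has congestion $K$ in $S(H)$ and $H''$ has congestion $K'$ in $S(H')$, then $H''$ can be drawn in $S(H)$ with congestion at most $KK'$.

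A \emph{block} is a connected ribbon graph of positive genus with one face, and a \emph{handle} is a block of genus one. By removing leaves, suppressing vertices of degree two and splitting vertices, we may assume that a block of genus $h$ is trivalent. It then has $4h-2$ vertices and $6h-3$ edges. Homology has coefficients in $\mathbb F_2$, and the intersection form of a block is nondegenerate.

Deleting an edge lowers the genus by at most one, and preserves it if the edge lies between two distinct faces. Hence a ribbon graph of genus $h\geq1$ contains a handle, and it contains disjoint blocks of total genus $h$.

A \emph{decomposition} of a block $H$ of genus $h$ is a family of disjoint blocks drawn in $S(H)$, of total genus $h$. Let $\kappa(H)$ be the least congestion of a decomposition into handles, and let $\kappa(h)$ be its maximum over blocks of genus at most $h$. This is finite, as there are finitely many trivalent blocks of each genus. Our upper bound will follow from the next statement.

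\begin{proposition}\label{handles}
For any $\beta>1/3$, we have $\kappa(h)=O(h^\beta)$.
\end{proposition}

\begin{lemma}\label{complete}
Let $H$ be a block, and consider disjoint blocks drawn in $S(H)$ with congestion $K$. The complement of their neighborhoods deformation retracts onto a graph of congestion at most $K+1$. In particular, they extend to a decomposition by adding at most one block, of congestion at most $K+1$.
\end{lemma}

\begin{proof}
The complement meets each gate in at most $K+1$ arcs. Take a spine of each region cut out by these arcs, and join the spines by one edge across each arc. As each block has one face, the complement is connected and carries the missing genus.
\end{proof}

\begin{lemma}\label{isotropic}
Suppose that a ribbon graph $H$ contains no handle with at most $2\gamma$ edges. Then the span $Z$ of its cycles of length at most $\gamma$ is isotropic. Moreover, one can delete a set $E_0$ of $\dim Z$ edges, without disconnecting any component, so that the cycle space $W$ of $H-E_0$ is a complement of $Z$.
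\end{lemma}

\begin{proof}
The union of two cycles with odd intersection number has positive genus, which gives the first assertion. For the second, choose $E_0$ so that the projection $Z\to\mathbb F_2^{E_0}$ is bijective. The dimension of the cycle space drops by $|E_0|$, so no component is disconnected.
\end{proof}

A \emph{hole} is a simple closed curve with a chosen side. A \emph{row} is a sequence of holes together with disjoint arcs joining consecutive ones, which meet the curves only at their ends and on the chosen sides. We picture its neighborhood as a disc with holes on a horizontal line. A graph in this disc that meets each vertical line at most $K$ times can be pushed so as to run $O(K)$ times along each arc and hole.

Finally, $\Ot(\cdot)$ hides a fixed power of the logarithm of the size of the graph under study.

\section{Upper bound: Realizing most of the handles}\label{S:most}

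In this section $\eps>0$ is small, and the constants in $O(\eps)$, $O(\eps h)$ and $O(\eps n+u)$ are absolute.

\subsection{Joining corners of the same color}

\begin{lemma}\label{routing}
Given $\eps$ and $B$, there is an integer $q\geq1/\eps$ such that the following holds for all large integers $K$, with $M=\lfloor K^{q(1/2-5\eps)}\rfloor$.

Let $F$ be a trivalent ribbon graph with $n$ edges and girth at least $K^2$. Suppose that all but $u$ of its corners are \emph{available}, and that these are divided into classes of size at most $B$. Then one can choose available corners, called \emph{terminals}, at most one per class, with the following property.

Color the terminals independently and uniformly with $M$ colors. Let $Y$ be the largest size of a family of disjoint arcs in $S(F)$, of congestion at most $102K$, such that each arc joins two terminals of the same color and no terminal is used twice. Then
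\[\E Y\geq\frac{2n-O(\eps n+u)}{q}.\]
\end{lemma}

\begin{proof}
The arcs will be pieces of a random multicurve.

\textbf{The terminals.} The two edges forming a terminal are its \emph{branches}, and the third edge at its vertex is its \emph{stem}. Let $r$ be large in terms of $\eps$ and $B$. A directed edge is \emph{clear} if it begins a path of $r$ edges which arrives at a terminal along its stem, and no other vertex of which is incident to a branch.

Mark each available corner independently with probability $2^{-r/2}$. A marked corner becomes a terminal if no other marked corner lies in its class or within distance $4/\eps^2$. There are thus at most $\eps^2n$ terminals.

Each directed edge begins $2^{r-1}$ paths of $r$ edges, and each corner lies opposite the last edge of $2^{r-1}$ such paths. So for all but $2u$ directed edges, at least half of their paths lead to available corners. With probability tending to one as $r\to\infty$, one of these corners is marked. Given the first marked one, only $O(r)+O_{\eps,B}(1)$ other marks could cancel it or obstruct its path. We can therefore fix the terminals so that all but $O(\eps n+u)$ directed edges are clear.

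\textbf{A random multicurve.} We choose even weights $x_e$ on the edges. An edge that is not a branch is \emph{wide} with probability $1-\eps$, and its weight is then uniform among the even integers of $[100K,102K)$. Otherwise it is \emph{thin}, and we use $[84K,86K)$. At a terminal with stem $e$ and branches $e',e''$, we take $x_{e'}$ uniform among the even integers of $[40K,60K)$ and put $x_{e''}=x_e-x_{e'}$. All the random choices are independent, and each takes any given value with probability at most $1/K$.

These weights satisfy the triangle inequalities. They define a multicurve with $x_e$ strands along $e$, and $(x_e+x_f-x_{f'})/2$ strands in the corner $ef$ of a vertex with edges $e,f,f'$. This last number vanishes exactly at the terminals. The multicurve has length at most $102Kn$ and never backtracks, so it has at most $102n/K$ components.

In every other corner, the strand closest to the center of the cell is called a \emph{touch}. At the vertex of a terminal there are two touches, and both can be joined to the terminal without crossing the multicurve. A fair coin makes one of them \emph{active}. A touch is \emph{good} if the two edges of its corner, directed towards its vertex, are clear, and the three edges at this vertex are wide. The expected number of good touches is $2n-O(\eps n+u)$.

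\textbf{Claim 1.} Follow the multicurve from the touch of a fixed corner, in a fixed direction, stopping at the first active touch or after $K^2/4$ edges. The expected number of good touches encountered is at most a constant $C_1=C_1(\eps,B)$.

\emph{Proof of the claim.} We reveal the weights around each vertex when we reach it. By the girth assumption, we explore a tree. Suppose that we run along $f$ as the $i$-th strand from the left, and put $o=2i-x_f$. If the next edges on the left and right have weights $y$ and $z$, we turn left exactly when $o\leq y-z$. The new value of $o$ is $o+x_f-y$ after a left turn, and $o-x_f+z$ after a right turn.

Call the step \emph{central} if $f$ is clear and wide and $|o|\leq3K$. A good touch can only follow a central step. At such a step, the weights ahead are independent of what has been revealed, so the probability of a touch at the next vertex is at most $2/K$.

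Now consider the path witnessing that $f$ is clear. With probability bounded below in terms of $\eps$ and $r$, all its edges are wide with weights within $K/r$ of $x_f$, and the other edges at its interior vertices are thin. Then $|o|\leq5K$ and $|y-z|>14K$ at every step, so we follow this path to the stem. Our index there, counted from either side, is between $47K$ and $54K$. One value of $x_{e'}$ and one outcome of the coin then produce an active touch.

Thus each central step is followed by an active touch within $r$ steps with conditional probability at least $c/K$, where $c=c(\eps,r)>0$. At most $r$ steps precede the first active touch this closely. So the expected number of central steps is at most $rK/c$, and we can take $C_1=2r/c$. \hfill$\blacksquare$

\textbf{Cutting the multicurve.} Put $q=\lceil(2C_1+1)/\eps^2\rceil$ and $L=\lceil qK/\eps\rceil$. The active touches cut the multicurve into \emph{intervals}; a component without active touches counts as one interval. A good touch is \emph{useful} if its interval contains at most $\eps q$ good touches.

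By Claim 1 and Markov's inequality, on average only $O(\eps n)$ touches have more than $\eps q$ good touches within distance $L$ in their interval. Any other good touch that is not useful lies in an interval longer than $L$. Cutting these intervals into pieces of length between $L/2$ and $L$ shows that there are $O(\eps q\cdot Kn/L)=O(\eps n)$ such touches.

Go around each component, grouping consecutive intervals into a \emph{segment} until it contains at least $q$ useful touches. Then skip one interval and start again. Each round consumes at most $(1+2\eps)q$ useful touches. Discard the last segment of each component, and the $O(\eps n/q)$ segments longer than $L$.

The number of remaining segments is at most $2n/q$, and its mean is $(2n-O(\eps n+u))/q$. So with probability at least $1/2$ it is at least some integer $a=(2n-O(\eps n+u))/q$, which we may assume positive. We condition on this event and keep $a$ segments. They extend to disjoint arcs with distinct terminals as ends. Let $\pi$ be the random set of paths of $F$ that they follow.

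\textbf{Claim 2.} For any set $S$ of $s$ paths, $\P(S\subset\pi)\leq K^{-(q-2)s/2+2\eps^2n}$.

\emph{Proof of the claim.} Thicken each strand to a strip of width one. This gives a measured foliation with one singular point per vertex. It has $n$ saddle connections, counting those on the boundary, and their complement is a union of at most $102n/K$ cylinders. The presence of a saddle connection along a given path imposes a linear equation on the weights.

Fix a weight vector $x$. If $y$ satisfies the relations at the terminals and the $n$ equations of $x$, then for small $t$ the foliation with weights $x+ty$ has the same saddle connections. Its cylinders then have the same core curves, so $y$ is a linear combination of the weight vectors of these curves. Hence the $n$ equations, written in our independent variables, have rank at least $n-\eps^2n-102n/K$. Any $m$ of them have rank at least $m-\eps^2n-102n/K$.

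Suppose that $S\subset\pi$. The order of two strands of $S$ along an edge is determined by the place where they diverge, so it depends only on $S$. In each corner, only the strand of $S$ closest to the center can be a touch. There are therefore at most $4^n$ possibilities for the touches of $S$. Two consecutive touches on the same side of a segment delimit a saddle connection, and each saddle connection arises at most twice in this way. So each possibility prescribes at least $(q-2)s/2$ saddle connections.

A system of rank $\rho$ is satisfied with probability at most $K^{-\rho}$. Taking the conditioning into account,
\[\P(S\subset\pi)\leq2\cdot4^nK^{-(q-2)s/2+\eps^2n+102n/K},\]
which proves the claim for large $K$. \hfill$\blacksquare$

\textbf{The colors.} We pass to a spread family as in~\cite{ALWZ}, and then combine a second moment with concentration as in~\cite{Fri}.

Put $M_1=K^{q(1/2-4\eps)}$, and let $S_0$ be a maximal set with $\P(S_0\subset\pi)\geq M_1^{-|S_0|}$. By Claim 2, $|S_0|<\eps n/q$. Condition on $S_0\subset\pi$, remove $S_0$ from $\pi$, and decrease $a$ accordingly. By maximality, we now have $\P(S\subset\pi)\leq M_1^{-|S|}$ for all $S$.

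A coloring \emph{fits} $\pi$ if each path has the same color at both ends, and paths sharing a vertex have different colors. Each path meets at most $\Delta=O(KL)$ others. So a random coloring fits a given $\pi$ with probability at least $M^{-a}(1-\Delta/M)^a$.

Suppose that a coloring fits both $\pi$ and $\pi'$. View them as matchings of terminals, and consider a cycle of their union whose paths have total length less than $K^2$. These paths add up to zero modulo $2$, by the girth assumption. They all have the same color, so those from $\pi$ are vertex-disjoint, and so are those from $\pi'$. The two families are therefore equal, and the cycle consists of one common path. It follows that the union has at most $|\pi\cap\pi'|+2aL/K^2$ cycles. Thus a random coloring fits both with probability at most $M^{-2a+|\pi\cap\pi'|+2aL/K^2}$.

For a given coloring, let $Q$ be the probability that it fits the random $\pi$. For fixed $\pi$ and an independent $\pi'$, we have
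\[\E M^{|\pi\cap\pi'|}\leq\sum_{S\subset\pi}(M/M_1)^{|S|}=(1+M/M_1)^a.\]
Consequently
\[\P(Y\geq a)\geq\frac{(\E Q)^2}{\E Q^2}\geq\left(\frac{(1-\Delta/M)^2}{M^{2L/K^2}(1+M/M_1)}\right)^a\geq e^{-\zeta n},\]
where $\zeta\to0$ as $K\to\infty$. Changing one color changes $Y$ by at most one, so the bounded differences inequality~\cite{McD} gives $\P(Y\geq\E Y+t)\leq e^{-2t^2/n}$. Hence $\E Y\geq a-n\sqrt\zeta$, which concludes the proof.
\end{proof}

\subsection{Splitting off smaller blocks}

We now assemble such arcs into graphs of large genus. This requires many arcs to meet at each vertex, whereas Lemma~\ref{routing} needs independent colors. We reconcile the two by sending the arcs at a vertex into disjoint parts of the surface.

\begin{lemma}\label{split}
Given $\eps$, there are $\eta>0$ and $C\geq1$ such that for every large $K$ there are $\delta>0$ and $M$, with $M^\eta\geq K^{3-O(\eps)}$, for which the following holds. Any trivalent block $H$ of large enough genus $h$ satisfies one of the following.
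\begin{itemize}
\item[(a)] The graph $H$ contains at least $\delta h$ disjoint handles.
\item[(b)] One can draw in $S(H)$, with congestion at most $CK$, disjoint blocks of genus at most $h/M$ each and of total genus at least $\eta h$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $q$ and $M$ from Lemma~\ref{routing} with $B=2\eps^{-3}$, and put $\gamma=K^3$ and $\delta=\eps/\gamma$. Take a maximal family of disjoint handles in $H$ with at most $2\gamma$ edges each. If (a) fails, deleting their vertices lowers the genus by at most $6\eps h$. The remainder contains a disjoint union $H_0$ of blocks of total genus at least $(1-6\eps)h$. Each of its components has more than $\gamma$ vertices.

Let $Z$, $E_0$ and $W$ be given by Lemma~\ref{isotropic} for $H_0$. Since $Z$ is isotropic and the intersection form is nondegenerate,
\begin{equation}\label{perp}
Z\cap W=Z\cap W^\perp=0.
\end{equation}

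\textbf{The layers.} Choose a spanning tree in each component of $H_0-E_0$, and call the other edges of $H_0$ \emph{chords}. There are $(2-O(\eps))h$ of them. Subdivide each chord into three, and add its outer thirds to the forest. Give the chords independent uniform \emph{levels}, in $\{1,\dots,q\}$ outside $E_0$ and in $\{q+1,\dots,2q\}$ on $E_0$.

Let $N_j$ be a regular neighborhood of the forest and of the chords of level at most $j$, with $N_{j-1}$ in the interior of $N_j$. The \emph{layer} $F_j$ consists of $\partial N_{j-1}$ and the parts of the chords of level $j$ that lie outside $N_{j-1}$. The $2q$ layers are disjoint, with total congestion $O(q)$. They are trivalent, apart from circle components. The faces of $F_j$ are parallel to the components of $\partial N_{j-1}$ and $\partial N_j$.

Every cycle of a layer, and every component of a $\partial N_j$, has length greater than $\gamma$ in $H$. Indeed, its class lies in $W$ or $W^\perp$, as it lies either in $N_q$ or outside it. If it were short, this class would vanish by \eqref{perp}. But a cycle of $F_j$ using a chord of level $j$ has a nonzero class. And a null-homologous component of $\partial N_j$ is the whole boundary of a component of $N_j$, so it runs twice along a spanning tree and is long.

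\textbf{The sites.} Along each side of each forest edge run $2q$ parallel strands, one per layer. With probability $p=\eps/q$, independently for each side, draw a short arc across them, called a \emph{site}. Orient the curves $\partial N_j$ as boundaries. The sites cut the faces of $F_j$ into \emph{stretches}, and two stretches of $F_j$ start at each site.

A corner of $F_j$ is available if it lies on a stretch with at most $\eps^{-3}$ corners. Its class is the site at which that stretch starts. Classes thus have size at most $B$ in each layer.

Consider a corner at an end of a given chord. With probability $1-O(\eps)$, the level $j$ of this chord is at distance at least $\eps q$ from $0$, $q$ and $2q$. Condition on $j$, and on the one of $N_{j-1}$ and $N_j$ whose boundary is parallel to the face of the corner. This face has no site with probability at most $(1-p)^\gamma$. The stretch passes $O(1/p)$ ends of chords on average, and each other chord has level $j$ with conditional probability at most $1/(\eps q)$. So the stretch has $O(\eps^{-2})$ corners on average, and the corner is available with probability $1-O(\eps)$.

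We can therefore fix the levels and sites so that there are $O(\eps h)$ unavailable corners and $O(\eps h/q)$ sites.

Delete from the layers the $O(\eps h)$ edges that meet a site. Then repeatedly remove leaves, isolated vertices and circles, suppress vertices of degree two, and delete the edges of any cycle with fewer than $K^2$ edges. The last operation removes length at least $\gamma$, so it occurs $O(qh/K^3)$ times. The number of edges minus the number of vertices was initially the number of chords, and it drops by $O(\eps h)$. We obtain trivalent graphs $F'_j$ of girth at least $K^2$, with at least $(6-O(\eps))h$ edges in total. Their corners are corners of the $F_j$.

\textbf{The new blocks.} Choose terminals in each $F'_j$ by Lemma~\ref{routing}. Color the sites independently and uniformly with $M$ colors, and give each terminal the color of its class. Within each layer, the colors of the terminals are independent. On average we obtain at least $(12-O(\eps))h/q$ arcs over all layers. With probability tending to one as $h\to\infty$, each color appears on at most $2h/(qM)$ sites. We fix a coloring with both properties.

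Extend each end of each arc backwards along its stretch to its site, and contract the sites to points. This gives an embedded graph $J$ of congestion $O(qK)$. Its degrees are at most $2q$ and its components are monochromatic, so each component has genus at most $h/M$.

Label each edge of $J$ by its layer. The labels at a site are distinct, and they increase cyclically in the same rotational direction at all sites. Assign to each corner of $J$ the corresponding increment modulo $2q$, taken in $\{1,\dots,2q\}$. The increments add up to $2q$ around each non-isolated site, and to a positive multiple of $2q$ around each face. Hence $J$ has at most as many faces as vertices. By Euler's formula, its genus is at least
\[\tfrac12|E(J)|-|V(J)|\geq(6-O(\eps))h/q.\]
This proves (b) with $\eta=(6-O(\eps))/q$, for which $M^\eta\geq K^{3-O(\eps)}$.
\end{proof}

\begin{lemma}\label{most}
For any $\alpha>1/3$ there is $c\in(0,1)$ such that, in any block of large genus $h$, one can draw at least $h-h^{1-c}$ disjoint handles with congestion $O(h^\alpha)$.
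\end{lemma}

\begin{proof}
Fix $\lambda$ with $1/\alpha<\lambda<3$. In Lemma~\ref{split}, choose $\eps$ and then $K$ so that $\eta\log M>\lambda\log K'$, where $K'=3CK$. By Lemma~\ref{complete}, a block of large genus $h$ has a decomposition of congestion at most $K'$ whose genera $h_i$ satisfy, for any $s>0$,
\[\sum_i(h_i/h)^{1+s}\leq\max\{1-\delta+\delta h^{-s},\ 1-\eta+\eta M^{-s}\}.\]
For small $s$, the second term is less than $K'^{-\lambda s}$, as one sees by differentiating at $s=0$. So is $1-\delta$. Fix such an $s$. Then the sum is at most $K'^{-\lambda s}$ whenever $h$ exceeds a constant $h_0$.

Apply this step to all current blocks for $t=\lceil\alpha\log h/\log K'\rceil$ rounds, setting aside blocks of genus at most $h_0$. The congestion is at most $K'^t=O(h^\alpha)$. The blocks not set aside have total genus at most
\[\sum_i h_i^{1+s}\leq h^{1+s}K'^{-\lambda st}\leq h^{1-s(\lambda\alpha-1)}.\]
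The others are decomposed into handles at the cost of a factor $\kappa(h_0)$.
\end{proof}

\section{Upper bound: Realizing the last handles}\label{S:last}

The block left over by Lemma~\ref{most} has smaller genus, but its congestion is already $h^\alpha$. We will trade it for a copy of small congestion, to which induction applies.

\subsection{Moving tubes}

To add a \emph{tube} to $S(H)$, remove two small discs from its cells, the \emph{feet} of the tube, and glue their boundaries so that the result is oriented. We join the feet to $\partial S(H)$ by disjoint \emph{tethers} within their cells. The new surface is $S(H')$, where $H'$ has, for each tube, a loop along the glued circle and one edge from each side of this loop to the corresponding vertex of $H$. The new gates run along the tethers and circles. So a graph that crosses each old gate, tether and glued circle at most $K$ times has congestion $O(K)$ in $S(H')$.

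A graph is a \emph{$\phi$-expander} if at least $\phi|S|$ edges leave any set $S$ of at most half of its vertices.

\begin{lemma}\label{tubes}
Fix $c>0$. Let $H$ be a ribbon graph with $n$ vertices and degrees at most three, which is a $\phi$-expander with $1/\phi=\Ot(1)$. Let $H'$ and $H''$ each be obtained by adding $N\leq n^{1-c}$ tubes, with $\Ot(1)$ feet per cell. Then $H'$ can be drawn in $S(H'')$ with congestion $\Ot(1)$.
\end{lemma}

\begin{proof}
Place the feet close to the boundary, so that the tethers are short. A \emph{stage} consists of pushing some feet along disjoint arcs in $S(H)$, each of length $\Ot(1)$, with total congestion $\Ot(1)$. Each arc can be taken to cross the current graph $\Ot(1)$ times. The push replaces each crossing by a finger that follows the rest of the arc and goes around the foot. Hence the graph before a stage is drawn in the surface after it with congestion $\Ot(1)$. It suffices to bring every foot to its prescribed position in a bounded number of stages, keeping $\Ot(1)$ feet per cell.

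\textbf{Claim.} Given two sets of $2N$ positions, with at most $\mu=\Ot(1)$ per cell, one stage takes the first set to the second, in some order.

\emph{Proof of the claim.} By the max-flow min-cut theorem, there is an integral flow in $H$ between the two sets with capacities $U=\lceil2\mu/\phi\rceil$. Choose it to minimize the sum of its absolute values. The net flow across any cut is at most half of its capacity. So in either direction, at least a quarter of the edges of the cut are unsaturated. By expansion, any vertex can be reached from any other along an unsaturated path of length $O(\log n/\phi)$.

By minimality, the flow contains no directed cycle and no longer directed path. Draw one strand for each unit of flow. In each cell, match the incoming and outgoing ends without crossings. This gives the required arcs. \hfill$\blacksquare$

To control the order, we use random intermediate points as in~\cite{Val}. Choose $2N$ independent uniform vertices $a_i$. With high probability, no vertex is chosen more than a bounded number of times. The claim takes both the initial and the final positions to positions at the $a_i$. It remains to realize a permutation of these. For each foot, choose a further independent uniform vertex. We send the foot there, and then on to its destination.

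Each of these two phases asks to join $2N$ independent uniform pairs of vertices. By Cheeger's inequality~\cite{LP}, the lazy random walk with uniform stationary measure has all transition probabilities at least $1/(2n)$ after $T=\Ot(1)$ steps. Join each pair by a walk of $T$ steps conditioned on its ends. These walks are independent, and each visits a given vertex with probability $O(T/n)$.

A given walk therefore meets at least $d$ others with probability at most $O(NT^2/n)^d$, which is less than $n^{-2}$ for a suitable constant $d$. So with high probability the walks split into $d$ families of disjoint walks. Each family gives one stage.
\end{proof}

\subsection{Trading the last block}

\begin{lemma}\label{expander}
Let $\alpha$ and $c$ be as in Lemma~\ref{most}. If a trivalent block $H$ of large genus $h$ is a $\phi$-expander with $1/\phi=O(\log h)$, then
\[\kappa(H)=\Ot\left(h^\alpha\kappa(O(\log h))+\kappa(h^{1-c})\right).\]
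\end{lemma}

\begin{proof}
\textbf{The reserve.} We first choose, one at a time, $N=\lceil h^{1-c/2}\rceil$ disjoint handles in $H$ with $O(\log h)$ edges each. To see that this is possible, delete the vertices of the handles already chosen, and suppose that no handle with at most $2\gamma$ edges remains. An isotropic subspace has dimension at most $h$. So Lemma~\ref{isotropic} gives a graph of girth greater than $\gamma$, with at least $5h-o(h)$ edges and at most $4h$ vertices. A graph of average degree bounded away from two has at most logarithmic girth~\cite{AHL}, so $\gamma=O(\log h)$.

Replace each of these handles by the boundary circle of its neighborhood, and delete one edge from this circle. This gives a block $H^-$ of genus $h-N$. The graphs $H$ and $H^-$ become equal after contracting disjoint connected subgraphs of size $O(\log h)$, so $H^-$ is a $1/\Ot(1)$-expander.

Using the handles, we can draw in $S(H)$, with congestion $O(1)$, the graph $H^-$ with $N$ tubes, each having both feet in a cell of its own. By Lemma~\ref{tubes}, we may instead work in $S(H^-)$ with $N$ tubes of our choice, as long as there are $\Ot(1)$ feet per cell.

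\textbf{A short copy of the last block.} Put $k=h^\alpha$. Lemmas~\ref{most} and~\ref{complete} decompose $H^-$, with congestion $O(k)$, into handles and a block $A$ of genus at most $h^{1-c}$. If there is no such block, we are done.

Put the boundaries of the neighborhoods of all these blocks in normal position, by removing arcs that enter and leave a cell through the same gate. Each cell now has at most one region that is not a strip. Taking spines, we may assume that $A$ is trivalent, that its vertices lie in distinct cells, and that each can be joined to the boundary within its cell with $O(k)$ crossings.

Let $m$ be the number of edges of $A$. For each edge $e$, add a tube with its feet on $e$, close to the two ends. Glue so that the two end portions of $e$ join up into an edge $e'$, and the middle portion closes up into a curve $c_e$. The edges $e'$ form a ribbon graph $A'$ isomorphic to $A$. It crosses no gate of $H^-$, and has congestion $O(1)$. The curves $c_e$ are disjoint from each other and from $A'$, with congestion $O(k)$. It remains to decompose the genus that we have just added.

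\textbf{Sorting.} Put $d=\lceil\log_2m\rceil$, and thicken each $c_e$ to an annulus $c_e\times[0,d]$. We regard both sides of each curve $c_e\times\{j+\frac12\}$, for $0\leq j<d$, as holes.

The face of $A'$ passes along both sides of each $e'$. From there, the two halves of the glued circle lead to the two sides of the annulus. Following this face, we thus join the $2m$ outermost holes into a row. This row orders the edges of $A$ in two ways: let $\sigma_0$ be the order of the holes facing height $0$, and $\sigma_d$ the order of those facing height $d$.

Write in binary the rank of each edge in $\sigma_d$, and sort stably by one digit at a time, starting with the least significant. This gives orders $\sigma_0,\sigma_1,\dots,\sigma_d$ such that, for each $j<d$, the edges split into two classes on each of which $\sigma_j$ and $\sigma_{j+1}$ agree.

For $0<j<d$, join the annuli in the order $\sigma_j$ by a chain of $m-1$ tubes with feet at height $j$. Place these feet next to a foot already on $e$, and let their tethers follow its tether. Going through this chain, we join the $2m$ holes facing height $j$ into a row, in the order $\sigma_j$. All the rows are disjoint.

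In each row, group the holes according to their height and their class. There are at most four groups. They can be joined into disjoint rows without changing their orders: the $i$-th row passes above the holes of the earlier groups and below those of the later ones, as in~\cite[Section~4]{FMP}. The new rows pair up into at most $2d$ \emph{ladders}. A ladder consists of two rows lying on opposite sides of the same $b$ curves, in the same order.

\textbf{Claim.} A ladder on $b$ curves contains $b-1$ disjoint handles, which together run $O(\log b)$ times along each of its arcs and holes.

\emph{Proof of the claim.} View the ladder as a disc with holes $1,\dots,b$, glued to its mirror image along the holes. Take a balanced binary tree of intervals of $\{1,\dots,b\}$. For a node with left child $I$ and right child $I'$, draw two curves. The first is a round curve surrounding the holes of $I$ in the first disc. The second is the double of an upper semicircle joining the holes $\max I$ and $\max I'$.

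These two curves cross once. The semicircles are pairwise noncrossing, and so are the round curves. The left child of any other node either contains $I\cup I'$, or contains neither $\max I$ nor $\max I'$. Hence the curves of different nodes are disjoint. Each level of the tree meets a vertical line $O(1)$ times. \hfill$\blacksquare$

We have used $m+(d-1)(m-1)\leq N$ tubes, and the ladders contain at least $d(m-2)$ handles, of congestion $\Ot(k)$. Place each unused tube with its feet side by side near the boundary of a cell, where it gives one more handle. Together with $A'$ and the handles found in $H^-$, this accounts for all but at most $d+1$ of the genus.

By Lemma~\ref{complete}, the rest is carried by one block of congestion $\Ot(k)$. Decomposing this block and $A'$ into handles proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{handles}]
Fix $\alpha$ with $1/3<\alpha<\beta$. Let $H$ be a trivalent block with genus $h$ and $n<4h$ vertices, and put $\phi=1/(400\log_2n)$. We perform the usual expander decomposition. As long as a current block has a set $S$ of at most half of its vertices with fewer than $\phi|S|$ outgoing edges, delete these edges and pass to trivalent blocks in the components.

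Charge the loss of genus to the vertices of $S$. Each vertex is charged at most $\log_2n$ times, so the total loss is at most $h/100$. We end with disjoint subgraphs of $H$ which, as trivalent blocks, are $\phi$-expanders. By Lemma~\ref{complete}, the lost genus is carried by a block of congestion at most two.

Apply Lemma~\ref{expander} to the expanders of genus greater than $h/100$. We obtain
\[\kappa(H)\leq3\kappa(h/100)+\Ot\left(h^\alpha\kappa(O(\log h))+\kappa(h^{1-c})\right).\]
As $3<100^{1/3}$, the bound $\kappa(h)=O(h^\beta)$ follows by induction.
\end{proof}

\subsection{The hyperbolic metric}\label{S:metric}

Take a disc with $g$ holes in a row, glue a one-holed torus to each hole, and cap off the outer boundary. Draw the round curves around the proper intervals of a balanced binary tree on the holes, omitting one of the two largest, as they are isotopic. With one nonseparating curve in each torus, they form a pants decomposition.

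Cut each pair of pants into two hexagons, by arcs whose ends match across the curves. The resulting graph can be drawn away from the cap, meeting each vertical line of the disc $O(\log g)$ times, and with a fixed picture in each torus. Making every hexagon regular and right-angled defines the hyperbolic surface $X_g$. Its injectivity radius is bounded below independently of $g$.

\begin{lemma}\label{metric}
For any graph $G$ embedded in a surface of genus $g$, there is a homeomorphism to $X_g$ sending each edge to a concatenation of $O(\kappa(g)\log g)$ shortest paths of bounded length.
\end{lemma}

\begin{proof}
We may assume that $G$ is connected. Remove a disc neighborhood of a spanning tree. The other edges become disjoint proper arcs. Extend the isotopy classes of the essential ones to a maximal arc system. The surface is then $S(H)$ for a trivalent block $H$, and each of our arcs is parallel to a gate or to the boundary.

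Take a decomposition of $H$ into handles of congestion at most $\kappa(g)$. By Lemma~\ref{complete}, the boundaries of their neighborhoods are the leaves of a tree of congestion $O(\kappa(g))$ drawn in the complement. Going around this tree joins them into a row. Draw the hexagon decomposition above along this row and these handles. It crosses each edge of $G$ at most $O(\kappa(g)\log g)$ times.

We straighten as in~\cite{HKMT}. Extend the overlay to a simplicial triangulation of each hexagon, in which no interior edge joins two boundary vertices. This needs only a bounded subdivision of the pieces of $G$. By Floater's form of Tutte's theorem~\cite{Flo}, such a triangulation has a straight-line embedding in a convex polygon, with prescribed positions for the boundary vertices. Apply this to each hexagon in the Klein model. Each edge of the triangulation becomes a geodesic of bounded length, and thus a concatenation of $O(1)$ shortest paths.
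\end{proof}

Proposition~\ref{handles} and Lemma~\ref{metric} prove the first item of Theorem~\ref{precise}.

\section{Lower bound}\label{S:lower}

Fix a Riemannian surface $\Sigma$ of genus $g$. There are $2(6g-3)!/(12^g\,g!\,(3g-2)!)$ rooted one-vertex triangulations of $\Sigma$~\cite{BV}, and hence $g^{2g}2^{-O(g)}$ homeomorphism types.

For each type $T$, let $G_T$ be the graph of its third barycentric subdivision. It is simple, it has $O(g)$ edges, and all its $3$-cycles bound faces. By Euler's formula, the faces of any embedding of $G_T$ in $\Sigma$ are triangles, and there are as many of them as $3$-cycles. So every embedding of $G_T$ contains a triangulation of type $T$.

Suppose that each $G_T$ has an embedding made of at most $m$ shortest paths, and fix these embeddings. We may assume that $g\leq m\leq g^2$. Cut each path at its midpoint, and call the halves \emph{basic paths}. Each of them is the unique shortest path between its ends.

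A path transverse to a one-vertex triangulation defines a walk in the dual graph. Its \emph{word} is this walk with all backtracking cancelled.

\begin{lemma}\label{words}
There is a one-vertex triangulation $\Delta$ of $\Sigma$ such that each basic path crosses each of its edges $O(1)$ times, and the subpaths of basic paths have only $g^{O(1)}$ different words.
\end{lemma}

\begin{proof}
The union of the basic paths is a finite graph, weighted by length. Extend it to a triangulation $\Lambda$ with a new vertex $p$, giving large weights to the new edges. Perturb the weights so that all shortest paths in $\Lambda$ are unique. The basic paths remain shortest, and any two shortest paths have connected intersection.

Let $\tau$ be the tree of shortest paths to $p$. Push $\Lambda$ slightly off itself as follows. Move each vertex other than $p$ into the corner just left of its edge towards $p$, and let its other edges reach it by turning around the old vertex on the left. The copy of a path of $\tau$ towards $p$ then stays on the left of the original, so it crosses a basic path at most twice. The copy of any single edge crosses a basic path $O(1)$ times.

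Extend the copies of the edges outside $\tau$ along the copy of $\tau$, to obtain disjoint loops at $p$. Their faces are discs with at most three sides. Removing edges of monogons and bigons leaves a one-vertex triangulation $\Delta$ with the first property.

Consider a subpath whose first and last crossings are with the edges $e$ and $f$ of $\Delta$. Its crossings with $e\cup f$ cut it into $O(1)$ parts, so it suffices to count the words of these parts. Each part extends along $e\cup f$ to a simple arc from $p$ to $p$. Any two such arcs can be perturbed to cross $O(1)$ times. By a theorem of Przytycki~\cite{Prz}, a punctured surface of Euler characteristic $\chi$ has at most $O_t(|\chi|^{t+1})$ nonhomotopic essential simple arcs pairwise crossing at most $t$ times. So our arcs lie in $g^{O(1)}$ homotopy classes in $\Sigma\setminus p$.

In the universal cover of $\Sigma\setminus p$, the dual of $\Delta$ is a tree. The edges at an ideal vertex are dual to a line in this tree, and two such lines share at most one edge. A homotopy class specifies a pair of these lines, equal if the arc is inessential. The word of our part is a path of length $O(g)$ from one line to the other. Up to deck transformations, this leaves $O(g^2)$ possibilities.
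\end{proof}

\begin{lemma}\label{count}
The number of types $T$ is at most $2^{O(g)}(m\log g/g)^{6g}$.
\end{lemma}

\begin{proof}
Consider one of our embedded triangulations $T$, and let $\theta_0$ be the triangle of $\Delta$ containing its vertex $v$. Group the crossing points of $T$ with $\Delta$ into \emph{pieces}: a piece is a maximal run of consecutive crossings on one basic path, with no passage through $\theta_0$ between them. There are $O(m)$ pieces, and each has $O(1)$ points on any edge.

Isotope $T$ to remove, innermost first, all bigons with edges of $\Delta$ that do not contain $v$. The surviving points of a piece are still consecutive, and they spell the word of a subpath of a basic path. In each triangle other than $\theta_0$, all the arcs now go around corners.

Let $x_e$ be the number of points on the edge $e$ of $\Delta$. The vector $x\in\mathbb Z^{6g-3}$ determines $T$ outside $\theta_0$. Inside $\theta_0$ there are $O(1)$ families of parallel arcs, hence $g^{O(1)}$ possible pictures. So it suffices to count the vectors $x$.

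\textbf{A random sample.} Select each piece independently with probability $\rho=g/(m\log g)$. The selected points cut each edge into \emph{gaps}, and the \emph{size} of a gap is the number of points inside it.

Each edge has at most four \emph{special positions}: its two ends and, for each adjacent triangle other than $\theta_0$, the place where the arcs switch from one corner to the other. The gap containing a fixed position has expected size $O(1/\rho)$. We can thus fix a sample of $t=O(g/\log g)$ pieces for which the gaps containing special positions have total size $O(m\log g)$.

For each selected piece, record its word, the index of its first point among all the points on its edge, and the ranks of its two end points among the selected points on their edges. There are $g^{O(t)}=2^{O(g)}$ possible records.

The record gives the number of selected points on each edge, and tells which of them continue into each adjacent triangle. There is only one way to join these by disjoint arcs around corners. So the record determines the arrangement of the selected pieces. Moreover, crossing a triangle preserves the index of a point counted from the corner. Hence the index of every selected point, and therefore the size of every gap, is an affine function of $x$ determined by the record.

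\textbf{Recovering $x$.} A gap \emph{continues} across an adjacent triangle if it is bounded by two selected points whose pieces cross this triangle to consecutive selected points of the same edge. The gap between the latter points then has the same size. If a gap does not continue, one of the following holds.
\begin{itemize}
\item[(i)] It lies at an end of its edge, or its two bounding pieces go around different corners. It then contains a special position.
\item[(ii)] A selected piece ends at one of its bounding points, or between their continuations.
\end{itemize}
There are $O(t)$ gaps of the second kind, and we add their sizes to the record. The number of records is still $2^{O(g)}$.

Pieces are finite, so any gap, continued in one direction, reaches a gap of one of the two kinds. Given the record, the sizes of the gaps of the first kind therefore determine all sizes, and hence $x$. As these sizes are affine functions of $x$, some fixed set of at most $6g-3$ of them determines the others. They are nonnegative integers with sum $O(m\log g)$. So each record corresponds to at most
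\[\binom{O(m\log g)+6g-3}{6g-3}\leq2^{O(g)}\left(\frac{m\log g}{g}\right)^{6g}\]
vectors $x$.
\end{proof}

Since there are $g^{2g}2^{-O(g)}$ types, Lemma~\ref{count} gives $m=\Omega(g^{4/3}/\log g)$. This proves the second item of Theorem~\ref{precise}. The two items together prove Theorem~\ref{main}.

\end{document}
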